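\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Hypercyclicity and mixing of the Taylor shift\\ on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p<2$ we characterize the open sets $\om$ for which the Taylor shift on $A^p(\om)$ is hypercyclic, and those for which it is topologically mixing. For arbitrary $p$ we give a sharp sufficient condition in terms of harmonic measure, and we answer a question of M\"uller and Thelen on complements of arcs. For smooth boundaries the criteria become geometric.
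\end{abstract}

\section{Introduction}

Let $\om$ be an open neighbourhood of $0$ in the extended plane $\Cinf$. As in \cite{MT}, we suppose that $\om$ is bounded in $\C$ or contains $\infty$. Let $1\le p<\infty$ and let $q$ be the conjugate exponent. The Bergman space $A^p(\om)$ consists of the holomorphic functions on $\om$ which are $p$-integrable for the spherical measure $m_2$ and, if $\infty\in\om$, vanish there. We disregard the case $A^p(\om)=\{0\}$. The Taylor shift is the operator on $A^p(\om)$ given by
\[
(Tf)(z):=\frac{f(z)-f(0)}{z}.
\]
With $M^*:=1/(\Cinf\setminus M)$, the set $K:=\om^*$ is compact in $\C$. For $\alpha\in K$ the function $\gamma(\alpha)(z):=1/(1-\alpha z)$ satisfies $T\gamma(\alpha)=\alpha\gamma(\alpha)$. It belongs to $A^p(\om)$ if $p<2$ or if $\alpha$ lies in the interior $K^\circ$. We write $\D$ for the unit disc, $m$ for normalized arc length on the unit circle $\T$, and $dA$ for plane Lebesgue measure.

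Given integers $n_k\to\infty$, we call $T$ \textit{mixing along} $(n_k)$ if, for all nonempty open sets $O,O'$, the image $T^{n_k}(O)$ meets $O'$ for all large $k$. For $n_k=k$ this is (topological) \textit{mixing}. Mixing along some sequence implies that $T\oplus T$, and hence $T$, is \textit{hypercyclic}, that is, has a dense orbit. Our reference for linear dynamics is \cite{GP}.

On the space of all holomorphic functions on $\om$, hypercyclicity and mixing of $T$ both amount to every component of $K$ meeting $\T$ (\cite{BMM}). For Bergman spaces, Beise and M\"uller \cite{BM} proved mixing for a class of Carath\'eodory domains omitting an arc of $\T$. M\"uller and Thelen \cite[Theorem 3.1]{MT} proved it, for all $p$, when $\om$ is connected and each component of $K$ is the closure of a simply connected domain and contains a rectifiable Jordan curve meeting $\T$ in positive length. They left open whether $T$ is mixing for $p\ge2$ when $K$ is an arc of $\T$. For $p<2$ they also characterized mixing in the Gaussian sense. Further mixing examples on $A^2(\om)$ were constructed in \cite{BFM} by means of quasi-analyticity.

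Closely related is the work of Bourdon and Shapiro \cite{BS} on functions $\vp(B)$ of the backward shift $B$ on $A^2(\D)$. They discovered that, for self-maps $\vp$ of $\D$, hypercyclicity depends on how closely $\vp(\D)$ approaches $\T$, and that Carleson sets enter the problem. Section 5 gives a sharp form of this principle for the Taylor shift.

In Section 2 we describe the adjoint of $T$. In Section 3 we show, for all $p$, that the curves in \cite[Theorem 3.1]{MT} can be replaced by a much weaker condition on harmonic measure. We also settle the case of an arc and characterize hypercyclicity when $K$ has no area. Section 4 contains our main result, a characterization of hypercyclicity and of mixing for $p<2$ with no further hypothesis on $\om$.

In Section 5 we treat smooth boundaries. There the criterion for $p<2$ is the divergence of a Carleson-type integral, and we show that this criterion fails for every $p\ge2$. For $p\ge2$ we obtain geometric characterizations when $K$ has no area (for hypercyclicity) and when a smooth boundary comes close to $\T$ along a bounded number of arcs. For general $\om$ and $p\ge2$, our only necessary and sufficient condition is the dual one of Section 2.

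\section{The adjoint of $T$}

It is convenient to replace $f$ by $F(w):=f(1/w)/w$. Fix an open disc $\Delta$ with centre $0$ containing $K\cup\overline\D$. By the maximum principle, $A^p(\om)$ becomes isomorphic to the space $X$ of holomorphic functions $F$ on $\Cinf\setminus K$ with $F(\infty)=0$ and $\|F\|_{L^p(\Delta\setminus K)}<\infty$. Another choice of $\Delta$ gives an equivalent norm. The function $\gamma(\alpha)$ becomes $1/(w-\alpha)$, and
\[
TF=wF-a(F),\qquad\text{where } a(F):=\lim_{w\to\infty}wF(w)=f(0).
\]

Let $\E$ be the space of integrable functions $U$ on $\C$ which vanish outside $\Delta$ and for which $\db U$ belongs to $L^q(\C)$ and vanishes almost everywhere on $K$. Its norm is $\|\db U\|_q$. Each $U\in\E$ is holomorphic in $K^\circ$, and we always use the representative
\begin{equation}\label{rep}
U(\alpha)=-\frac1\pi\int\frac{\db U(w)}{w-\alpha}\,dA(w).
\end{equation}
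By the Calder\'on--Zygmund theorem, $\E$ embeds into the Sobolev space $W^{1,r}(\C)$ for all finite $r\in(1,q]$. If $p<2$, we fix $\beta\in(0,1/2]$ such that $\E$ embeds into the H\"older class of order $\beta$. In this case the product rule shows that $\E$ is an algebra with continuous multiplication.

A finite positive measure $\mu$ on $K$ is called \textit{admissible} if $\int|\cdot-\alpha|^{-1}d\mu(\alpha)$ belongs to $L^p(\Delta)$. The restriction of $m$ to $K\cap\T$ is always admissible. A property holds \textit{quasi everywhere} (q.e.) if it holds almost everywhere for each admissible measure. For $p<2$ this means everywhere. For $p\ge2$ it means outside a set of vanishing $(1,q)$-capacity. In that case admissible measures have no atoms and act as continuous functionals on $W^{1,q}(\C)$ through quasicontinuous representatives, of which \eqref{rep} is one (see \cite[Chapters 2, 6 and 7]{AH}).

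Let $Y$ be the space of restrictions $u=U|_K$ with $U\in\E$, identified if equal q.e., and carrying the quotient norm. Capital letters denote extensions of comparable norm. If $L$ is clopen in $K$, then $1_L\in Y$. The following duality is essentially known from the theory of mean approximation (cf.\ \cite{Bers}, \cite{Hed}).

\begin{lemma}\label{dual}
The pairing $\langle F,u\rangle:=-\pi^{-1}\int_{\Delta\setminus K}F\,\db U\,dA$ identifies $Y$ with the dual of $X$, and the adjoint of $T$ with multiplication by $w$. If $u_k\to u$ weak$^*$, then $u_k\to u$ in $L^1(\mu)$ for every admissible $\mu$ and locally uniformly in $K^\circ$. For $p<2$ the convergence is uniform on $K$.
\end{lemma}

\begin{proof}
Let $\ell\in X'$ and let $\Delta_0$ be a slightly smaller disc than $\Delta$. By the Hahn--Banach theorem, $\ell(F)=-\pi^{-1}\int Fg\,dA$ with $g\in L^q(\Delta_0\setminus K)$ and $\|g\|_q\le C\|\ell\|$. Put $U_0:=g*(\pi w)^{-1}$ and $U:=\chi U_0$, where $\chi\in C_c^\infty(\Delta)$ equals $1$ near $\overline{\Delta_0}$. Since $FU_0$ has no residue at $\infty$, we have $\int FU_0\,\db\chi\,dA=0$. So $U\in\E$ represents $\ell$, and its norm is at most $C\|\ell\|$.

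If $U$ represents $0$, we test with the Cauchy transforms of $h\mu$, for $h$ bounded and $\mu$ admissible. By \eqref{rep} and Fubini's theorem, $U=0$ q.e.\ on $K$. The converse holds for $p<2$ because the $\gamma(\alpha)$, $\alpha\in K$, have dense span (\cite{Bers}, \cite{Hed}, \cite[Theorem 2.7]{MT}). For $p\ge2$ it follows from the Havin--Bagby theorem \cite[Theorem 9.1.3]{AH}: a function in $W^{1,q}(\C)$ vanishing q.e.\ on $K$ is a limit of functions in $C_c^\infty(\C\setminus K)$. The identity $\langle TF,u\rangle=\langle F,wu\rangle$ results from $\int\db U\,dA=0$.

Now let $u_k\to u$ weak$^*$. Every subsequence has a further one along which $\db U_k$ converges weak$^*$ in $L^q$. Then $U_k$ converges in $L^1$ to an extension $U$ of $u$, and hence locally uniformly in $K^\circ$. For $p<2$, equicontinuity gives uniform convergence. For $p\ge2$, the functions $|U_k-U|$ tend to $0$ weakly in $W^{1,q}(\C)$, so that $\int|U_k-U|\,d\mu\to0$.
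\end{proof}

We call $(u,v)$ a \textit{limit pair} for $(n_k)$ if, after passing to a subsequence of $(n_k)$, there are $u_k\in Y$ with
\[
u_k\to u\qquad\text{and}\qquad v_k:=w^{n_k}u_k\to v\qquad\text{weak}^*.
\]

\begin{lemma}\label{pairs}
$T$ is mixing along $(n_k)$ if and only if $(0,0)$ is the only limit pair for $(n_k)$.
\end{lemma}

\begin{proof}
Suppose $T$ is mixing along $(n_k)$ and let $x,y\in X$. There are $x_k\to x$ with $T^{n_k}x_k\to y$. Hence each limit pair satisfies $\langle x,v\rangle=\langle y,u\rangle$. As $x$ and $y$ are arbitrary, $u=v=0$.

If $T$ is not mixing along $(n_k)$, there are $x,y\in X$ and an open ball $O$ about $0$ such that $y-T^{n_k}x\notin T^{n_k}O+O$ for infinitely many $k$. Separation yields $\varepsilon>0$ and $u_k\in Y$ with $\|u_k\|+\|v_k\|=1$ and $|\langle y,u_k\rangle-\langle x,v_k\rangle|\ge\varepsilon$. A subsequence converges to a nonzero limit pair.
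\end{proof}

\begin{lemma}\label{vanish}
\begin{enumerate}
\item Each limit pair satisfies $u=0$ q.e.\ on $K\setminus\overline\D$, $v=0$ q.e.\ on $K\cap\D$, and $|u|=|v|$ q.e.\ on $K\cap\T$.
\item Each limit pair vanishes $m$-almost everywhere on $K\cap\T$.
\item There is a set $S\subset\mathbb N$ of density $1$ with the following property. Limit pairs for sequences in $S$ vanish q.e.\ on $K\cap\T$ if $p\ge2$, and on the perfect kernel of $K\cap\T$ if $p<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each admissible $\mu$, a subsequence of $(u_k,v_k)$ converges $\mu$-almost everywhere. This gives 1.

Suppose that $\mu$ is admissible, is carried by $\T$, and satisfies $\int w^{n_k}h\,d\mu\to0$ for all $h\in L^1(\mu)$. With $\sigma:=\overline{\operatorname{sgn}v}$ we obtain
\[
\int|v|\,d\mu=\lim\int w^{n_k}u_k\sigma\,d\mu=\lim\int w^{n_k}u\sigma\,d\mu=0,
\]
so that $u=v=0$ $\mu$-almost everywhere. Thus 2 follows from the Riemann--Lebesgue lemma.

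If $\mu$ has no atoms, Wiener's theorem provides a set $S$ of density $1$ along which $\int w^{n+j}d\mu\to0$ for every $j\in\mathbb Z$. Then the above applies to all sequences in $S$. For $p<2$ we take a measure without atoms whose support is the perfect kernel. For $p\ge2$ we choose a sequence $(\mu_j)$ which is dense, in the separable dual of $W^{1,q}(\C)$, among the admissible measures on $K\cap\T$. We put $\mu:=\sum\varepsilon_j\mu_j$ with sufficiently small $\varepsilon_j>0$. If $\int|U|\,d\mu=0$, then the integral of $|U|\in W^{1,q}(\C)$ vanishes for every admissible measure on $K\cap\T$. This proves 3.
\end{proof}

\begin{thm}\label{weak}
If $T$ is hypercyclic on $A^p(\om)$, then it is mixing along some sequence. In particular, $T\oplus T$ is hypercyclic.
\end{thm}

\begin{proof}
Let $y$ have dense orbit and choose $n_k\to\infty$ with $T^{n_k}y\to2y$. Each limit pair satisfies $\langle T^jy,v\rangle=2\langle T^jy,u\rangle$ for all $j$, so $v=2u$. By Lemma \ref{vanish}.1, $u=v=0$.
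\end{proof}

We shall use the following inequality twice. Let $n$ be large, $\dist(x,\T)\le2/n$ and $|x-y|=1/n$. Then, with an absolute constant $C$,
\begin{equation}\label{two}
|b|+|x^nb|\le C\big(|b-b'|+|x^nb-y^nb'|\big)\qquad(b,b'\in\C).
\end{equation}
Indeed, $(x^n-y^n)b=(x^nb-y^nb')-y^n(b-b')$, and $|x|^n$, $|y|^n$ lie between positive constants. Moreover, with $s:=1/|x|$, the binomial theorem gives $|(y/x)^n-1|\ge1+2s-e^s$, which tends to $3-e>0$.

\section{Dynamics of $T$ for arbitrary $p$}

For a bounded simply connected domain $G$, a point $a\in G$ and $t>0$, let $\omega_G(a,t)$ be the harmonic measure at $a$ of $\{w\in\partial G:\dist(w,\T)\le t\}$. We say that a bounded domain \textit{adheres to $\T$ along} $(n_k)$ if it contains a simply connected domain $G$ with
\[
\omega_G(a,1/n_k)\log n_k\to\infty\qquad(k\to\infty).
\]
By Harnack's inequality the choice of $a$ is irrelevant.

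\begin{thm}\label{allp}
Let $1\le p<\infty$. Suppose that $K$ is the union of a family of sets, each of which is a nondegenerate arc of $\T$ or the closure of a domain adhering to $\T$ along $(n_k)$. Then $T$ is mixing along $(n_k)$ on $A^p(\om)$.
\end{thm}

\begin{remark}
In particular, $T$ is mixing on $A^p(\Cinf\setminus B)$ for every nondegenerate closed arc $B\subset\T$ and every $p$. This answers the question in \cite[Remark 3.2]{MT}.

A domain adheres along all sequences if it meets $\T$. By the F.\ and M.\ Riesz theorem, it also does so if it contains the interior of a rectifiable Jordan curve meeting $\T$ in positive length. Applying this to the interiors of the components of $K$, we recover the mixing statement of \cite[Theorem 3.1]{MT}. Theorem \ref{allp} needs neither rectifiability nor connectedness of $\om$, and $K\cap\T$ may be a single point. Example \ref{point} shows that the factor $\log n_k$ is optimal for each $p$.
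\end{remark}

The proof rests on two lemmas. In the first we use the following estimate (see \cite[Theorem 8.5]{Pom}). There is an absolute constant $c_0$ such that every conformal map $\vp$ of $\D$ satisfies
\begin{equation}\label{means}
\int|\vp'(r\zeta)|^\tau\,dm(\zeta)=O\big((1-r)^{-c_0\tau^2}\big)\qquad(r\to1)
\end{equation}
for each $\tau\in[-1,1]$.

\begin{lemma}\label{harm}
Let $p\ge2$, let $G$ be a bounded simply connected domain and let $a\in G$. There is a constant $C$ such that the following holds for all large $n$. If $u$ is holomorphic in $G$, $v=w^nu$ and $\int_G(|u|^q+|u'|^q+|v|^q+|v'|^q)\,dA\le1$, then
\[
\log\max\{|u(a)|,|v(a)|\}\le C-\frac{1}{4p}\,\omega_G(a,1/n)\log n.
\]
\end{lemma}

\begin{proof}
Let $\vp$ map $\D$ conformally onto $G$ with $\vp(0)=a$. For $\zeta\in\T$ put
\begin{align*}
M(\zeta)&:=\sup_{0\le r<1}(1-r)^{1/2}|\vp'(r\zeta)|^{2-p},\\
J(\zeta)&:=\int_{1/2}^1(|u'|^q+|v'|^q)(\vp(s\zeta))\,|\vp'(s\zeta)|^2\,ds.
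\end{align*}
By the distortion theorem,
\[
M(\zeta)^\sigma\le C\sum_{j\ge0}2^{-j\sigma/2}\,\big|\vp'\big((1-2^{-j})\zeta\big)\big|^{(2-p)\sigma}.
\]
So \eqref{means} shows that $M^\sigma$ is integrable for small $\sigma>0$. A change of variables gives $\int J\,dm\le1$. Therefore $B:=(1+J)(1+M)$ satisfies $\int\log B\,dm\le C$.

Let $h$ be $u\circ\vp$ or $v\circ\vp$. Since $p(1-2/q)=2-p$, H\"older's inequality gives, for $r\ge1/2$,
\begin{equation}\label{rad}
\int_r^1|h'(s\zeta)|\,ds\le J(\zeta)^{1/q}\Big(\int_r^1|\vp'(s\zeta)|^{2-p}ds\Big)^{1/p}\le2B(\zeta)(1-r)^{1/(2p)}.
\end{equation}
Also $|h|\le C$ on $|z|\le1/2$. Thus $h$ has radial limits $h(\zeta)$ almost everywhere, and $\sup_r|h(r\zeta)|\le CB(\zeta)$.

Consider the $\zeta$ for which the radial limit $x=\vp(\zeta)$ satisfies $\dist(x,\T)\le1/n$. They form a set of measure $\omega_G(a,1/n)$. If $n$ is large, then for each such $\zeta$ there is $r\in(1/2,1)$ such that $y=\vp(r\zeta)$ satisfies $|x-y|=1/n$. By Koebe's estimates,
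\[
1/n\ge\dist(y,\partial G)\ge c(1-r)^2.
\]
From \eqref{two} and \eqref{rad} we conclude that $|h(\zeta)|\le CB(\zeta)n^{-1/(4p)}$. Finally, subharmonicity and Fatou's lemma, with the majorant $\log(CB)$, give $\log|h(0)|\le\int\log|h(\zeta)|\,dm(\zeta)$. The assertion follows.
\end{proof}

The second lemma expresses the known fact that connected sets are nowhere thin (cf.\ \cite{Hed}).

\begin{lemma}\label{thin}
Let $U\in\E$. Then quasi every $x\in K$ has the following property: $U(x)=0$ whenever $x$ lies in the closure of a domain in $K$ on which $U=0$, or in a nondegenerate arc of $K\cap\T$ on which $U=0$ $m$-almost everywhere.
\end{lemma}

\begin{proof}
For $p<2$ this holds by continuity. Let $p\ge2$. By H\"older's inequality, $\int|\nabla U(w)|\,|w-x|^{-1}dA(w)<\infty$ for quasi every $x$. At such a point, \eqref{rep} shows that $U(x)$ is the limit of the means of $U$ over the discs $D_r$ with centre $x$ and radius $r$.

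All small circles about $x$ meet the domain or arc in question. On almost all of them $U$ is absolutely continuous and has a zero, so that $|U|$ is bounded by the integral of $|\nabla U|$ over the circle. Consequently,
\[
\int_{D_r}|U|\,dA\le2\pi r\int_{D_r}|\nabla U|\,dA\le2\pi r^2\int_{D_r}\frac{|\nabla U(w)|}{|w-x|}\,dA(w)=o(r^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{allp}]
Let $(u,v)$ be a limit pair. Lemma \ref{harm}, applied with $\max\{p,2\}$ in place of $p$, and the identity theorem show that $u=v=0$ on each of the given domains. By Lemma \ref{vanish}.2, $u=v=0$ almost everywhere on each of the arcs. Hence $u=v=0$ q.e.\ on $K$ by Lemma \ref{thin}, and Lemma \ref{pairs} applies.
\end{proof}

For sets without area and $p<2$, the Gaussian mixing properties are described in \cite[Theorem 2.9]{MT}. For the remaining exponents we obtain

\begin{thm}
Let $p\ge2$ and $m_2(K)=0$. Then $T$ is hypercyclic on $A^p(\om)$ if and only if $K\setminus\T$ has vanishing $(1,q)$-capacity.
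\end{thm}

\begin{proof}
Sufficiency follows from Lemmas \ref{pairs} and \ref{vanish}.3. If the capacity is positive, choose a smooth $\chi$ with compact support in $\D$ or in $\Delta\setminus\overline\D$ which does not vanish q.e.\ on $K$. Since $m_2(K)=0$, we have $\chi\in\E$. Moreover, $w^n\chi\to0$ or $w^{-n}\chi\to0$ in $\E$. Thus $(\chi,0)$ or $(0,\chi)$ is a limit pair for every sequence, and Theorem \ref{weak} excludes hypercyclicity.
\end{proof}

The second statement of \cite[Theorem 3.1]{MT}, which concerns $\D\subset\om$, also extends. The counting argument is of the kind used by Bayart and Ruzsa \cite{BR}.

\begin{proposition}\label{fh}
Let $p\ge2$. If a clopen subset $L$ of $K$ with positive $(1,q)$-capacity lies in $\overline\D$ or in $\C\setminus\D$, then $T$ is not frequently hypercyclic on $A^p(\om)$.
\end{proposition}

\begin{proof}
By separation of singularities \cite[Proposition 2.4]{MT} we may assume that $K=L$. The functional $a$ corresponds to $1\in Y$ and is therefore nonzero. If $K\subset\overline\D$, the numbers $a(T^jF)$ are the Taylor coefficients of $f$. If $K\cap\D=\emptyset$, then $T^{-1}F=(F-F(0))/w$, and $F(w)=-\sum_{j\ge1}a(T^{-j}F)w^{j-1}$ in $\D$. Taking norms in $A^2(\D)$ we get, for one of the two signs,
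\[
\sum_{j\ge1}|a(T^{\pm j}F)|^2/j\le C\|F\|^2\qquad(F\in X).
\]
Let $O$ be a nonempty bounded open set on which $|a|>1$, let $F\in X$, and put $\Lambda:=\{n:T^nF\in O\}$. Applying the inequality to $T^nF$ for $n\in\Lambda$, we see that the sum of $1/(n-n')$ over all $n'<n\le N$ in $\Lambda$ is $O(N)$.

Suppose $\Lambda$ has positive lower density. Split $\{1,\dots,N\}$ into blocks of length $d$. For $d_0\le d\le N$, the Cauchy--Schwarz inequality gives at least $cNd$ such pairs with $n-n'<d$. Summing over $d=2^j$ shows that the sum is at least $cN\log N$ for large $N$, a contradiction.
\end{proof}

\section{Dynamics of $T$ for $p<2$}

In this section $1\le p<2$. For $t>0$ we put
\[
K_t^+:=\{\alpha\in K:|\alpha|\ge1-t\},\qquad K_t^-:=\{\alpha\in K:|\alpha|\le1+t\},
\]
and we consider the sets of finite sums
\[
\mathcal R_t^\pm:=\Big\{\sum_jc_j\gamma(\alpha_j):\ \alpha_j\in K_t^\pm,\ \sum_j|c_j|\le1/t\Big\}.
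\]
A positive null sequence $(t_k)$ is called \textit{spanning} if $\dist(f,\mathcal R^\pm_{t_k})\to0$ for every $f\in A^p(\om)$ and both signs.

\begin{thm}\label{main}
Let $1\le p<2$ and let $T$ be the Taylor shift on $A^p(\om)$.
\begin{enumerate}
\item $T$ is hypercyclic if and only if $K$ is perfect and some null sequence is spanning.
\item $T$ is mixing if and only if every null sequence is spanning and, for each nonempty clopen subset $L$ of $K$ with $L\subset\T$, the norm of the functional $f\mapsto f^{(n)}(0)/n!$ on $A^p(L^*)$ tends to $\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
This is the topological counterpart of \cite[Theorem 2.1]{MT}, where Gaussian mixing is reduced to rational approximation with poles on $\T$. Here the poles may lie slightly on the wrong side of $\T$, at the price of a bound on the coefficients.

The functional in part 2 corresponds to $w^n$. Multiplication by a cut-off function shows that its norm is comparable to $\|1_Lw^n\|_Y$. If, for example, $K\subset\T$ is a middle-third Cantor set, then for large $n$ each $L$ contains two points at angular distance between $1/(3n)$ and $1/n$. The H\"older estimate gives $\|1_Lw^n\|_Y\ge cn^\beta$. So $T$ is mixing, although by \cite[Theorem 2.9]{MT} it is not strongly mixing in the Gaussian sense.
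\end{remark}

The proof exploits that $Y$ is an algebra. We begin with the dual form of the spanning property.

\begin{lemma}\label{span}
A null sequence $(t_k)$ is spanning if and only if the following holds for both signs and every $\varepsilon>0$: each bounded sequence $(u_k)$ in $Y$ with $\sup_{K_{t_k}^\pm}|u_k|=O(t_k^\varepsilon)$ tends to $0$ uniformly on $K$.
\end{lemma}

\begin{proof}
Passing to powers of $u_k$, we see that it suffices to consider $\varepsilon=1$. Since $\mathcal R_t^\pm$ is absolutely convex and $\langle\gamma(\alpha),u\rangle=u(\alpha)$, the Hahn--Banach theorem gives
\[
\dist(f,\mathcal R_t^\pm)=\sup_{\|u\|\le1}\Big(|\langle f,u\rangle|-t^{-1}\sup_{K_t^\pm}|u|\Big),
\]
where $\|u\|$ is the dual norm. If the distance does not tend to $0$, near extremal functions violate the condition. Conversely, let $(t_k)$ be spanning, $\|u_k\|\le1$ and $\sup_{K_{t_k}^\pm}|u_k|\le Ct_k$. Then $\limsup|\langle f,u_k\rangle|\le C$ for every $f$. By homogeneity in $f$ we get $u_k\to0$ weak$^*$, and hence uniformly.
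\end{proof}

\begin{lemma}\label{nec}
If $T$ is mixing along $(n_k)$ and $t_k^{-2}\le n_k\le2t_k^{-2}$, then $(t_k)$ is spanning.
\end{lemma}

\begin{proof}
Let $(u_k)$ be bounded in $Y$ and $O(t_k)$ on $K^+_{t_k}$, and let $u$ be the limit of a subsequence. We have to show that $u=0$. Clearly $u=0$ on $K\setminus\D$, so we may assume that $K_0:=K\cap\overline\D$ is nonempty. Fix an integer $\nu\ge1/\beta$, write $n=n_k$ and $t=t_k$, and put
\[
\Phi:=UU_k^\nu,\qquad\chi:=\max\{0,1-n\dist(\cdot,K_0)\},\qquad V_k:=\chi w^n\Phi.
\]
Since $\chi=1$ on $K_0$ and $\Phi=0$ on $K\setminus K_0$, the function $V_k$ extends $w^nuu_k^\nu$. For the same reason,
\[
\db V_k=\chi w^n\,\db\Phi+w^n\Phi\,\db\chi
\]
vanishes almost everywhere on $K$. The first term is bounded in $L^q$, because $|w|^n\le e$ on the support of $\chi$.

For the second term, let $|w-x|\le1/n$ with $x\in K_0$. If $|x|\ge1-t$, then $|U_k(w)|\le C(t+n^{-\beta})\le Cn^{-\beta}$, and so $|\Phi(w)|\le C/n$. If $|x|<1-t$, then $|w|^n\le e^{1-nt}\le e^{1-\sqrt n}$. As $|\nabla\chi|\le n$, the second term is uniformly bounded.

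Thus $(V_k)$ is bounded in $\E$, and there is a limit pair with first entry $u^{\nu+1}$. By Lemma \ref{pairs}, $u=0$.

For the other sign we take $K_0:=K\setminus\D$ and use $\chi w^{-n}\Phi$. The same estimates produce a limit pair with second entry $u^{\nu+1}$.
\end{proof}

\begin{lemma}\label{suf}
Let $(t_k)$ be spanning and $1/t_k\le n_k\le2/t_k$. Then each limit pair for $(n_k)$ which vanishes on $K\cap\T$ equals $(0,0)$.
\end{lemma}

\begin{proof}
Every component of $K$ meets $K\setminus\D$. Otherwise there would be a nonempty clopen set $L\subset K\cap\D$, and $u_k=1_L$ would contradict Lemma \ref{span}.

Let $(u,v)$ be the limit pair and write $n=n_k$. By Lemma \ref{vanish}.1, $u=0$ on $K\setminus\D$. Let $x\in K^+_{t_k}$. If $\dist(x,K\setminus\D)\le1/n$, then $|u(x)|\le Cn^{-\beta}$. Otherwise $1-2/n\le|x|<1$, and the component of $x$ contains a point $y$ with $|x-y|=1/n$. Since $u_k$ and $v_k$ are bounded in the H\"older norm, \eqref{two} gives $|u_k(x)|\le Cn^{-\beta}$.

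In either case $|u(x)u_k(x)|\le Ct_k^\beta$. The sequence $(uu_k)$ is bounded in $Y$, so Lemma \ref{span} yields $u^2=0$. The same argument, with $K\cap\overline\D$, $K_{t_k}^-$ and $vv_k$, yields $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. Let $T$ be hypercyclic. Then $K$ is perfect, since an isolated point $\zeta$ would give an eigenvector $1_{\{\zeta\}}$ of the adjoint. Theorem \ref{weak} and Lemma \ref{nec} provide a spanning sequence.

Conversely, let $K$ be perfect and $(t_k)$ spanning. For large $k$ choose $n_k\in[1/t_k,2/t_k]$ in the set $S$ of Lemma \ref{vanish}. Let $(u,v)$ be a limit pair and $\zeta\in K\cap\T$. If $\zeta$ is a limit of points of $K\setminus\T$, then $u(\zeta)=v(\zeta)=0$ by Lemma \ref{vanish}.1 and continuity. If not, $\zeta$ belongs to the perfect kernel of $K\cap\T$, and Lemma \ref{vanish}.3 gives the same conclusion. By Lemmas \ref{suf} and \ref{pairs}, $T$ is mixing along $(n_k)$.

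2. If $T$ is mixing, Lemma \ref{nec} shows that every null sequence is spanning. Moreover, a bounded subsequence of $(1_Lw^n)$ would give a limit pair with first entry $1_L$.

Conversely, assume both conditions and let $(u,v)$ be a limit pair. By Lemma \ref{suf}, with $t_k=1/n_k$, it suffices to show that it vanishes on $K\cap\T$. Suppose that $|u(\zeta)|=|v(\zeta)|>0$ for some $\zeta\in K\cap\T$. By equicontinuity there is a closed disc $D\subset\Delta$ about $\zeta$ on which $|U_k|,|V_k|\ge c>0$ for large $k$. Lemma \ref{vanish}.1 implies that $K\cap D\subset\T$.

The functions $w^{n_k}=v_k/u_k$ are equicontinuous on $K\cap D$, so this set contains no arc. Hence there is a clopen subset $L$ of $K$ with $\zeta\in L\subset D^\circ$. Choose $\chi\in C_c^\infty(D^\circ)$ equal to $1$ near $L$ and to $0$ near $K\setminus L$. The functions $\chi V_k/U_k$ are bounded in $\E$ and extend $1_Lw^{n_k}$. This contradicts the second condition.
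\end{proof}

\section{Dynamics of $T$ for smooth boundaries}

We now suppose that $K$ is the union of finitely many disjoint closed Jordan domains with Dini-smooth boundaries. Conformal maps from $\D$ onto these domains are bi-Lipschitz (see \cite[Theorem 3.5]{Pom}), so harmonic measure is comparable to arc length.

For a component $L$ of $K$ with $L^\circ\cap\T=\emptyset$ and for $0<t<1/2$, we put $E_L(t):=\{w\in\partial L:\dist(w,\T)\le t\}$ and
\[
\lambda_L(t):=\int_{E_L(t)}\log\frac1t\,|dw|,\qquad
\kappa_L(t):=\int_{\partial L}\log^+\frac{1}{t+\dist(w,E_L(t))}\,|dw|.
\]
Both vanish if $E_L(t)$ is empty. If $L^\circ$ meets $\T$, we set $\lambda_L:=\kappa_L:=\infty$. Finally, let $\lambda:=\min_L\lambda_L$ and $\kappa:=\min_L\kappa_L$. All limits are taken as $t\to0$.

\begin{thm}\label{smooth}
Let $K$ be as above and let $T$ be the Taylor shift on $A^p(\om)$.
\begin{enumerate}
\item For $1\le p<2$, the operator $T$ is hypercyclic if and only if $\limsup\kappa(t)=\infty$, and mixing if and only if $\lim\kappa(t)=\infty$.
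\item For arbitrary $p$ these conditions are necessary, and the corresponding conditions on $\lambda$ are sufficient.
\item If the number of components of the sets $E_L(t)$ stays bounded, then the conditions on $\lambda$ are necessary and sufficient for every $p$.
\item For $p\ge2$, the operator $T$ is frequently hypercyclic if and only if the interior of each component of $K$ meets $\T$.
\end{enumerate}
\end{thm}

We need a uniform version of Carleson's construction \cite{Car} of smooth holomorphic functions vanishing on a given set. The device used in the proof is classical (cf.\ \cite[Chapter 7]{HKZ}).

\begin{lemma}\label{carl}
Let $A\subset\T$ be closed, $0<t<1/2$, and
\[
\int\log^+\frac1{t+\dist(\zeta,A)}\,dm(\zeta)\le M.
\]
Then there is a function $h$, holomorphic near $\overline\D$, with $|h|\le t^2$ on $A$, with $|h|\le1$ and $|h'|\le C$ on $\overline\D$, and with $|h(0)|\ge1/C$. The constant $C$ depends only on $M$.
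\end{lemma}

\begin{proof}
Put $\rho:=\min\{1/2,t+\dist(\cdot,A)\}$. Let $I_j$ be the maximal dyadic arcs whose length $l_j$ is at most $\inf_{I_j}\rho$, and let $\zeta_j$ be their midpoints. These finitely many arcs partition $\T$, and $l_j\le\rho\le4l_j$ on $I_j$. Hence $\sigma:=\sum l_j\log(1/l_j)$ is bounded in terms of $M$. Define
\[
H(z):=\sum_j\frac{l_j\log(1/l_j)}{1+l_j-\overline{\zeta_j}z},\qquad h:=e^{-8H}.
\]
All terms have positive real part on $\overline\D$, and the $j$-th has real part at least $\frac14\log(1/l_j)$ on $I_j$. So $|h|\le\rho^2$ on $\T$, while $h(0)\ge e^{-8\sigma}$.

For $z\in\T$ we have $\rho(z)\le4l_j+|z-\zeta_j|\le6\,|1+l_j-\overline{\zeta_j}z|$, and therefore $|H'|\le36\sigma\rho^{-2}$. Thus $|h'|\le288\sigma$ on $\T$, and hence on $\overline\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
1. By Theorem \ref{main} it suffices to show that $(t_k)$ is spanning if and only if $\kappa(t_k)\to\infty$.

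Suppose that $\kappa(t_k)\to\infty$. Let $(u_k)$ be bounded in $Y$ and $O(t_k)$ on $K^+_{t_k}$ or on $K^-_{t_k}$, and let $u$ be a limit point. If $L^\circ$ meets $\T$, then $u=0$ on $L$ by the identity theorem. Otherwise
\[
|u_k(w)|\le C\min\{1,t_k+\dist(w,E_L(t_k))\}^\beta\qquad(w\in\partial L).
\]
For $a\in L^\circ$, subharmonicity gives $\log|u_k(a)|\le C-c\,\kappa_L(t_k)$, with $c>0$ depending on $a$. So again $u=0$ on $L$. By Lemma \ref{span}, $(t_k)$ is spanning.

Now suppose that, along a subsequence, $\kappa_L(t_k)$ is bounded for some $L$. Then $L\subset\overline\D$ or $L\cap\D=\emptyset$. We use the sign $+$ in the first case and $-$ in the second. Moving radially towards $\T$, we see that each point of $L\cap K^\pm_{t_k}$ is within distance $t_k$ of $E_L(t_k)$.

Let $\vp$ map $\D$ conformally onto $L^\circ$, and apply Lemma \ref{carl} to $\vp^{-1}(E_L(t_k))$ and $t_k$ to obtain $h_k$. Put $u_k:=h_k\circ\vp^{-1}$ on $L$ and $u_k:=0$ on $K\setminus L$. These functions have uniformly Lipschitz extensions, so they are bounded in $Y$. They are $O(t_k)$ on $K^\pm_{t_k}$, but $|u_k(\vp(0))|\ge1/C$. Hence $(t_k)$ is not spanning.

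2. The $\gamma(\alpha)$ with $\alpha\in K^\circ$ belong to $A^p(\om)$, and they have dense span in $A^1(\om)$ by Lemma \ref{dual}. So hypercyclicity and mixing pass from $A^p(\om)$ to $A^1(\om)$, which gives necessity. If $\lambda(t_k)\to\infty$, then each $L^\circ$ adheres to $\T$ along $n_k:=\lfloor1/t_k\rfloor$, and Theorem \ref{allp} applies.

3. The part of $\kappa_L(t)$ coming from $E_L(t)$ equals $\lambda_L(t)$. On the rest of $\partial L$, the distance to $E_L(t)$ is comparable to the distance to a bounded number of endpoints. So $\kappa_L\le\lambda_L+O(1)$, and the claim follows from 2.

4. Necessity follows from Proposition \ref{fh}. Conversely, suppose each $L^\circ$ meets $\T$ and let $D\subset\T$ be countable. By the identity theorem and Lemma \ref{thin}, the $\gamma(\alpha)$ with $\alpha\in(K^\circ\cap\T)\setminus D$ have dense span. Thus the unimodular eigenvectors are perfectly spanning. By \cite[Theorem 1.1]{BaMa}, $T$ is weakly mixing in the Gaussian sense, and hence frequently hypercyclic.
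\end{proof}

In both of the following examples $K=\{re^{i\theta}:0\le r\le1-\delta(\theta)\}$, where $\delta$ is $2\pi$-periodic with values in $[0,1)$ and has a Lipschitz derivative.

\begin{example}\label{point}
Let $\delta$ be even and strictly increasing on $[0,\pi]$, with $\delta(0)=0$. Then $K\cap\T=\{1\}$, and $\lambda(\delta(\theta))$ is comparable to $\theta\log(1/\delta(\theta))$. By Theorem \ref{smooth}.3, for every $p$,
\begin{align*}
T\text{ is hypercyclic}&\iff\limsup_{\theta\to0^+}\theta\log(1/\delta(\theta))=\infty,\\
T\text{ is mixing}&\iff\lim_{\theta\to0^+}\theta\log(1/\delta(\theta))=\infty.
\end{align*}
If $\delta(\theta)=e^{-1/|\theta|}$ near $0$, then $T$ is not hypercyclic, although $\int\log\delta=-\infty$. If
\[
\delta(\theta)=\exp\big(-|\theta|^{-(3+\sin\log\log(1/|\theta|))/2}\big)
\]
near $0$, then $T$ is hypercyclic but not mixing. By \cite{BMM}, this cannot happen on the space of all holomorphic functions on $\om$.
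\end{example}

Finally, we show that the restriction $p<2$ in Theorem \ref{smooth}.1 cannot be removed.

\begin{example}
Let $M_1:=10$, $M_{j+1}:=\lceil\exp(M_j^3)\rceil$ and $\varepsilon_j:=1/\log M_j$. Put
\[
Z_j:=\{e^{i\varepsilon_j(1+\nu/M_j)}:\nu=0,\dots,M_j-1\},\qquad Z:=\{1\}\cup\bigcup_jZ_j.
\]
Let $\delta=0$ on $Z$. On each complementary arc $(\theta_1,\theta_2)$ let
\[
\delta(\theta):=\frac{(\theta-\theta_1)^2(\theta_2-\theta)^2}{10(\theta_2-\theta_1)^2}.
\]
Then $\delta(\theta)$ is comparable to $\dist(e^{i\theta},Z)^2$, and so $1-|w|\ge c\dist(w,Z)^2$ on $K$. Since $\sum\varepsilon_j\log M_j=\infty$, the function $\log\dist(\cdot,Z)$ is not integrable on $\partial K$. Hence $\kappa(t)\to\infty$, and $T$ is mixing for all $p<2$. We claim that $T$ is not hypercyclic for any $p\ge2$.

For large $n$ put $s:=n^{-1/3}$, and let $j$ be maximal with $M_j^3\le\log(1/s)$. The set
\[
A:=Z_{j+1}\cup\{e^{i\theta}:0\le\theta\le2\varepsilon_{j+2}\}
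\]
contains all of $Z$ except $Z':=Z_1\cup\dots\cup Z_j$. We have $\varepsilon_{j+1}\log M_{j+1}=1$ and $\varepsilon_{j+2}\log(1/s)\le1$. So Lemma \ref{carl} applies to $A$ and $t=s$ with a bound independent of $n$. Let $h$ be the resulting function.

With $R:=\frac12\log(1/s)$, we define
\[
\psi(z):=1+\frac{\log(1-(1-\sqrt s)z)}{R},\qquad g(z):=h(z)\prod_{\zeta\in Z'}\psi(\overline\zeta z).
\]
Then $\psi(0)=1$ and $\psi(1)=0$. On $\overline\D$ we have $|\psi|\le1+3/R$ and $|\psi'|\le s^{-1/2}$, and moreover $\int_\D|\psi'|^2dA\le\pi/R$. The product has at most $2M_j=O(R^{1/3})$ factors. Therefore $\|g\|_\infty$ and $\|g'\|_{L^2(\D)}$ are bounded independently of $n$. In addition $|g(0)|\ge c$, and $|g|\le C\sqrt s$ within distance $s$ of $Z$.

The function $u_n:=g^6$ thus satisfies $|u_n|\le C/n$ within distance $s$ of $Z$. On the rest of $K$ we have $|w|^{n-1}\le\exp(-cn^{1/3})$. It follows that $u_n$ and $w^nu_n$ are bounded in $W^{1,2}(K^\circ)$. By the Sobolev extension theorem they are bounded in $Y$ for every $p\ge2$. As $|u_n(0)|\ge c^6$ and $0\in K^\circ$, every sequence has a nonzero limit pair. The claim follows from Lemma \ref{pairs} and Theorem \ref{weak}.
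\end{example}

For $p\ge2$ we do not know a geometric condition which closes the gap between $\lambda$ and $\kappa$ for all smooth boundaries.

\end{document}
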